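# Truncation along lines: a short proof of the reduction principle for symmetric gradient Sobolev embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breit and Cianchi proved that a Sobolev embedding for the symmetric gradient between rearrangement-invariant spaces is equivalent to the same embedding for the full gradient, and to a one-dimensional Hardy inequality. We give a short elementary proof, with and without boundary conditions. It uses no endpoint Sobolev inequality, $K$-functional, singular integral or extension operator, and it also applies to John domains.

## 1. Introduction

### The theorem

Let $n\ge2$, $\alpha=1/n$ and $\beta=1-\alpha$. Let $\Omega\subset\mathbb R^n$ be open and nonempty, and put $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)\in(0,\infty]$ for $x\in\Omega$. The distributional symmetric gradient of $u:\Omega\to\mathbb R^n$ is $e(u)=\frac12(\nabla u+\nabla u^T)$.

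We write $v^*$ for the right-continuous decreasing rearrangement of $|v|$. Rearrangement-invariant (r.i.) spaces are understood as in [3, 4]. In particular, they have the Fatou property, and $\|v\|_{X(\Omega)}=\|v^*\|_{X(0,|\Omega|)}$.

The space $E^1X(\Omega)$ consists of the fields $u$ with finite norm $\|u\|_X+\|e(u)\|_X$. The space $E^1_0X(\Omega)$ is the completion, in the norm $\|e(u)\|_X$, of the fields with bounded support whose extension by zero has its symmetric gradient in $X$. The spaces $W^1X(\Omega)$ and $W_0^1X(\Omega)$ are defined in the same way with $\nabla u$. An arrow denotes a continuous embedding. For $0<L\le\infty$, set
$$H_Lh(s)=\int_s^L h(r)\,r^{-\beta}\,dr,\qquad 0<s<L .$$

When no boundary values are imposed, we use a local John condition.

**(J)** There are $\kappa\in(0,1]$ and $\ell>0$ such that every $x\in\Omega$ is joined to the sphere $\partial B(x,\ell)$ by a path in $\Omega$ whose points $z$ satisfy $d(z)\ge\kappa|z-x|$.

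**Theorem 1.** *Let $X,Y$ be r.i. spaces on $\Omega$, let $L=|\Omega|$, and consider the condition*
$$\|H_Lh\|_{Y(0,L)}\le c\,\|h\|_{X(0,L)}\quad\text{for all nonincreasing }h\ge0. \tag{H}$$

**I.** *If $|\Omega|<\infty$ or $\Omega=\mathbb R^n$, then $E_0^1X\to Y$, $W_0^1X\to Y$ and* (H) *are equivalent.*

**II.** *If $|\Omega|<\infty$ and $\Omega$ satisfies* (J)*, then $E^1X\to Y$, $W^1X\to Y$ and* (H) *are equivalent.*

**III.** *If $\Omega=\mathbb R^n$, then $E^1X\to Y$ and $W^1X\to Y$ are both equivalent to the validity, for all nonincreasing $h\ge0$, of*
$$\|\chi_{(0,1)}H_1h\|_Y\le c\,\|\chi_{(0,1)}h\|_X,\qquad \|\chi_{(1,\infty)}h\|_Y\le c\,\|h\|_X. \tag{H'}$$

*The norms of the embeddings are at most $C(n)c$ in* I *and* III*, and at most $C(\Omega)c$ in* II.

This contains the main theorem of Breit and Cianchi [4, Theorem 8.1] and its version on $\mathbb R^n$ [4, §8.2]. They state Part II for the $(\varepsilon,\delta)$-domains of Jones [13]. In such a domain, any $x,y$ with $0<|x-y|<\delta$ are joined by a path on which
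$$d(z)\ge\varepsilon\,|x-z|\,|y-z|/|x-y| .$$

These domains satisfy (J). Choose $\ell$ with $2\ell<\delta$ and $4\ell<\operatorname{diam}\Omega$. Given $x$, connectedness provides $y\in\Omega$ with $|x-y|=2\ell$. Until the path from $x$ to $y$ first meets $\partial B(x,\ell)$, we have $|y-z|\ge\ell$, and hence $d(z)\ge\frac\varepsilon2|z-x|$.

The same argument covers open sets with finitely many components. With infinitely many components $\Omega_j$, the conclusion of Part II is false. Indeed, $|\Omega_j|\to0$, so the fields $\chi_{\Omega_j}e_1$ violate $W^{1,1}\to L^{n/(n-1)}$, although (H) holds for this pair.

### Previous proofs

For the full gradient, the reduction to Hardy inequalities is established in [11, 14, 7, 1, 15]. Korn's inequality fails near $L^1$ and near $L^\infty$, so it does not transfer these results to $e(u)$. Riesz potential bounds alone are not sharp near $L^1$. I know of two proofs for the symmetric gradient.

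* Breit and Cianchi [4] start from the endpoint inequality $\|u\|_{L^{n/(n-1),1}}\le C\|e(u)\|_{L^1}$ of Spector and Van Schaftingen [17]. They compute $K$-functionals of symmetric gradient Sobolev spaces by a Whitney-type truncation, and conclude with a one-dimensional theorem of Kerman and Pick [14] (see also [8]). For Part II they also prove a density theorem and an extension theorem on $(\varepsilon,\delta)$-domains.
* Breit, Cianchi and Spector [5] obtain Part I in the greater generality of elliptic canceling operators. They combine earlier endpoint $L^1$ estimates with singular integrals and a $K$-functional for divergence-free fields.

### What is new

The contribution is the proof, which has three main steps.

1. We truncate the scalar $u\cdot\xi$ along lines of direction $\xi$ and average over $\xi$. The truncation at height $\lambda$ is active at a point $z$ only for a set of directions of measure $O(\lambda/|u(z)|)$. This gain allows us to integrate in $\lambda$. The resulting Lemma 4 replaces both the endpoint inequality and the $K$-functionals.
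2. A single chain of balls (Lemma 5) replaces the density and extension theorems.
3. Taking the minimum of two concave functions (Lemma 6) replaces the Kerman–Pick theorem.

These steps give a pointwise comparison that involves no function spaces. For nonincreasing $g,h\ge0$, write $g\prec h$ if $\int_0^tg\le\int_0^th$ for all $t$ in the interval under consideration.

**Theorem 2.** *Assume one of the following.*

**(a)** *$\Omega=\mathbb R^n$, $u$ and $F=|e(u)|$ are integrable, and $L\in(0,\infty]$ satisfies $L\ge|\{F>0\}|$.*

**(b)** *$\Omega$ satisfies* (J)*, $F=|u|+|e(u)|\in (L^1+L^\infty)(\Omega)$, and $0<L<\infty$.*

*Then there is a nonincreasing $g\ge0$ on $(0,L)$ such that*
$$g\prec F^*\qquad\text{and}\qquad u^*(t)\le C\,H_Lg(t/2)\quad\text{for }0<t<L.$$
*Here $C=C(n)$ in case* (a)*, and $C=C(n,\kappa,\ell,L)$ in case* (b).

Every John domain satisfies (J). If its centre is $x_0$, take $\ell=d(x_0)/3$, and use the John curve when $|x-x_0|\ge\ell$ and a segment otherwise. Thus Part II also covers domains with no Sobolev extension operator, such as a slit disc. To my knowledge, this is new for general r.i. spaces. The other results of [4] (extension, $K$-functionals, moduli of continuity) are neither used nor reproved here.

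Several ingredients are classical. Slicing by $u\cdot\xi$ is standard for fields of bounded deformation [2]. Its average over directions, without truncation, appears in Cianchi–Maz'ya [6], and truncations of $u\cdot\xi$ underlie Dal Maso's space $GBD$ [9]. Passing from weak to strong estimates by truncation is Maz'ya's method; see [12]. Chains of balls in John domains are also standard; see [12, 10]. The splitting of the Riesz potential in Section 6 goes back to O'Neil [16].

### Conventions

We write $\langle v\rangle_B$ for the mean of $v$ over $B$, $aB$ for the concentric dilate of a ball, and $\omega_n=|B(0,1)|$. We use two textbook facts from [3, Chapter 2]:

* the Hardy–Littlewood inequality $\int|vw|\le\int v^*w^*$;
* the Hardy–Littlewood–Pólya principle: $g\prec h$ implies $\|g\|_X\le\|h\|_X$ for every r.i. norm.

If $h\ge0$ is nonincreasing and $m\ge1$, then $h(\cdot/m)\prec mh$. Hence
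$$\|h(\cdot/m)\|_X\le m\|h\|_X. \tag{1}$$

In Sections 2–4, $u$ and $f=|e(u)|$ are locally integrable in $\Omega$, and we fix Borel representatives. Constants depend only on $n$ unless stated otherwise.

## 2. Integration along segments

Let $\Gamma$ be a cone with vertex $z$ whose directions form a subset of $S^{n-1}$ of measure at most $\theta$. For every set $A$ of finite measure,
$$\int_{A\cap\Gamma}|x-z|^{1-n}\,dx\le2\,\theta^\beta|A|^\alpha. \tag{2}$$
Indeed, splitting at $|x-z|=r$ bounds the integral by $\theta r+|A|r^{1-n}$, and we take $r=(|A|/\theta)^\alpha$. The case $\Gamma=\mathbb R^n$ is included.

Put $\xi_{xy}=(y-x)/|y-x|$.

**Lemma 3.** *Let $T\in C^1(\mathbb R)$ have a bounded derivative. For a.e. $x$ and every ball $B$ with $x\in B\Subset\Omega$,*
$$\frac1{|B|}\int_B\big|T(u(x)\cdot\xi_{xy})-T(u(y)\cdot\xi_{xy})\big|\,dy\le C\int_B\big|T'(u(z)\cdot\xi_{xz})\big|\,\frac{f(z)}{|x-z|^{n-1}}\,dz. \tag{3}$$

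*Proof.* Fix a unit vector $\xi$ and $r>0$. For smooth $u$ we have $\partial_\xi(u\cdot\xi)=\xi\cdot e(u)\xi$. Therefore, if $[x,x+r\xi]\subset\Omega$,
$$\big|T(u(x)\cdot\xi)-T(u(x+r\xi)\cdot\xi)\big|\le\int_0^r\big(|T'(u\cdot\xi)|\,f\big)(x+s\xi)\,ds .$$
For general $u$, mollify. Since $T'$ is bounded and continuous, both sides converge in $L^1_{\rm loc}$ of the open set of admissible $x$. So the inequality holds for a.e. such $x$. By Fubini's theorem, for a.e. $x$ it holds for a.e. admissible $(r,\xi)$.

Now integrate over $y=x+r\xi\in B$ in polar coordinates. The left side of (3) is at most
$$\frac{(\operatorname{diam}B)^n}{n|B|}\int_{S^{n-1}}\int_0^\infty\big(\chi_B\,|T'(u\cdot\xi)|\,f\big)(x+s\xi)\,ds\,d\xi,$$
which is the right side of (3). ∎

We record two consequences of the case $T(a)=a$. If $B$ is centred at $x$, the mean of $|u(x)\cdot\xi_{xy}|$ over $y\in B$ is a fixed positive multiple of $|u(x)|$. Thus, for a.e. $x$ and all $B=B(x,r)\Subset\Omega$,
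$$|u(x)|\le C\langle|u|\rangle_B+C\int_B\frac{f(z)}{|x-z|^{n-1}}\,dz. \tag{4}$$

Next, for $B=B(x_0,r)\Subset\Omega$, define the affine map
$$P_B(x)=\frac{n+2}{r^2|B|}\int_B\big[u(y)\cdot(y-x)\big]\,(y-x_0)\,dy .$$
If $u(y)$ is replaced here by the constant vector $u(x)$, the result is $u(x)$. So (3) gives $|u(x)-P_B(x)|\le C\int_Bf(z)|x-z|^{1-n}dz$ for a.e. $x\in B$. Integrating and using (2), we obtain the Poincaré inequality
$$\langle|u-P_B|\rangle_B\le Cr\,\langle f\rangle_B. \tag{5}$$

## 3. The truncation lemma

For $t>0$, define
$$N_t(v)=\int_0^tv^*(s)\,s^{-\alpha}\,ds=\frac1\beta\int_0^\infty\min\big(t,|\{|v|>\lambda\}|\big)^\beta\,d\lambda. \tag{6}$$
The equality is the layer-cake formula. Put
$$w(x)=\inf_{0<r<d(x)}\langle|u|\rangle_{B(x,r)},\qquad x\in\Omega .$$
This function is upper semicontinuous, hence measurable.

**Lemma 4.** *For every open set $\Omega$ and every $t>0$,*
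$$N_t(u)\le C\Big(\int_0^tf^*+t^\beta u^*(t)+N_t(w)\Big).$$

*Proof.* We may assume that $\lambda_0=u^*(t)$ is finite. Then $|\{|u|>\lambda_0\}|\le t$.

Fix $T\in C^1(\mathbb R;[0,1])$ with $T(a)=0$ for $|a|\le1$ and $T(a)=1$ for $|a|\ge2$. Let $2c_0$ be the proportion of $\xi\in S^{n-1}$ with $|\xi_1|\ge\frac12$. For $\lambda>\lambda_0$, set
$$A_\lambda=\{|u|>4\lambda,\ w\le c_0\lambda\}.$$
This set has finite measure.

Apply (3) to $T(\cdot/\lambda)$, on balls centred at $x\in A_\lambda$. The mean of $T(u(x)\cdot\xi_{xy}/\lambda)$ is at least $2c_0$, whereas $T(u(y)\cdot\xi_{xy}/\lambda)\le|u(y)|/\lambda$. Taking the infimum over the radius and using $w(x)\le c_0\lambda$, we get
$$c_0\lambda\le C\int_{\{z\in\Omega:\ \lambda<|u(z)\cdot\xi_{xz}|<2\lambda\}}\frac{f(z)}{|x-z|^{n-1}}\,dz\qquad\text{for a.e. }x\in A_\lambda .$$

Integrate over $x\in A_\lambda$ and exchange the integrals. A point $z$ contributes only if $|u(z)|>\lambda$. For such $z$, the contributing points $x$ lie in the cone with vertex $z$ and directions
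$$\{\xi\in S^{n-1}:|u(z)\cdot\xi|<2\lambda\}.$$
Since $n\ge2$, this equatorial band has measure at most $C\lambda/|u(z)|$. By (2),
$$\lambda|A_\lambda|\le C|A_\lambda|^\alpha\int_{\{|u|>\lambda\}}\Big(\frac{\lambda}{|u|}\Big)^\beta f\,dz .$$
Divide by $\lambda|A_\lambda|^\alpha$ when this is nonzero, and integrate in $\lambda$:
$$\int_{\lambda_0}^\infty|A_\lambda|^\beta\,d\lambda\le C\int_{\{|u|>\lambda_0\}}\frac{f}{|u|^\beta}\int_0^{|u|}\lambda^{\beta-1}\,d\lambda\,dz=\frac C\beta\int_{\{|u|>\lambda_0\}}f\le\frac C\beta\int_0^tf^* .$$

Finally, $\{|u|>4\lambda\}\subset A_\lambda\cup\{w>c_0\lambda\}$. By (6) and the subadditivity of $a\mapsto\min(t,a)^\beta$,
$$\frac\beta4N_t(u)=\int_0^\infty\min\big(t,|\{|u|>4\lambda\}|\big)^\beta d\lambda\le\lambda_0t^\beta+\int_{\lambda_0}^\infty|A_\lambda|^\beta\,d\lambda+\frac\beta{c_0}N_t(w).$$
This proves the lemma. ∎

If $u$ has compact support in $\Omega=\mathbb R^n$, then $w=0$ and $u^*(t)=0$ for large $t$. So Lemma 4 reproves the endpoint inequality of [17].

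## 4. A chain of balls

This section is not needed for Part I. Assume (J), and allow constants to depend on $\kappa$ and $\ell$. Put
$$\rho=\tfrac12\min(d,\ell),\qquad B_z=B(z,\rho(z)),\qquad K=6/\kappa .$$
For $G\ge0$ on $\Omega$ and $x\in\mathbb R^n$, define
$$SG(x)=\int_{\{y\in\Omega:\ |x-y|\le K\rho(y)\}}G(y)\,\rho(y)^{1-n}\,dy .$$

**Lemma 5.** *For all $x\in\Omega$, $G\ge0$ and $t>0$,*
$$\langle|u|\rangle_{B_x}\le C\,S(|u|+f)(x),\qquad N_t(SG)\le C\|G\|_{L^1(\Omega)}. \tag{7}$$

*Proof.* The function $\rho$ is $\frac12$-Lipschitz, so
$$\tfrac12\rho(z)\le\rho(y)\le\tfrac32\rho(z)\qquad\text{for }y\in B_z. \tag{8}$$

*The chain.* Take the path from $x$ given by (J), stopped at its first point $x'$ on $\partial B(x,\ell)$. Its points satisfy $|z-x|\le2\rho(z)/\kappa$. By connectedness, there are points $z_0=x,z_1,\dots,z_m=x'$ on it such that consecutive balls $\frac12B_{z_j}$ meet. Choose $m$ minimal, and write $B_j=B_{z_j}$ and $\rho_j=\rho(z_j)$. The chain has three properties.

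1. The balls $B_j$ have bounded overlap. By minimality, the balls $\frac12B_j$ with even $j$ are pairwise disjoint, and so are those with odd $j$. If $y\in B_j$, then by (8) the ball $\frac12B_j$ has radius at least $\rho(y)/3$ and lies in $B(y,3\rho(y))$. So $y$ lies in at most $2\cdot9^n$ of the $B_j$.
2. If $y\in B_j$, then $|x-y|\le(2/\kappa+1)\rho_j\le K\rho(y)$.
3. For $j<m$, the set $B_j\cap B_{j+1}$ contains a ball $D_j$ of radius $\frac12\min(\rho_j,\rho_{j+1})$, and $\frac13\le\rho_j/\rho_{j+1}\le3$ by (8). Put $D_m=B_m$. Since $|x-z_j|\le2\rho_j/\kappa$ and $\rho_0\le(1+1/\kappa)\rho_j$, we have $B_0\subset aD_j$ for all $j$, with $a=a(\kappa)$.

*The first inequality.* Let $F=|u|+f$, $P_j=P_{B_j}$ and $b_j=\rho_j\langle F\rangle_{B_j}$. By scaling and the equivalence of norms in finite dimensions, every affine map $P$ and every ball $D$ satisfy $\sup_{aD}|P|\le C\langle|P|\rangle_D$. Property 3 and (5) therefore give
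$$\sup_{B_0}|P_j-P_{j+1}|\le C\big\langle|u-P_j|+|u-P_{j+1}|\big\rangle_{D_j}\le C(b_j+b_{j+1}).$$
Since $\rho_m\ge\kappa\ell/2$, they also give
$$\sup_{B_0}|P_m|\le C\big\langle|u-P_m|+|u|\big\rangle_{B_m}\le Cb_m .$$
On $B_0$, write $u=(u-P_0)+\sum_{j<m}(P_j-P_{j+1})+P_m$. Using (5) once more, and then (8) and properties 1 and 2, we obtain
$$\langle|u|\rangle_{B_0}\le C\sum_{j=0}^mb_j\le C\sum_{j=0}^m\int_{B_j}F\rho^{1-n}\,dy\le C\,SF(x).$$

*The second inequality.* Put $\mu(y)=\omega_n(K\rho(y))^n$. Averaging $SG$ over sets of measure $s$ and using Fubini's theorem gives
$$(SG)^*(s)\le\int_\Omega G(y)\,\rho(y)^{1-n}\min\big(1,\mu(y)/s\big)\,dy .$$
Multiply by $s^{-\alpha}$ and integrate, using
$$\int_0^\infty\min(1,\mu/s)\,s^{-\alpha}\,ds=\frac{\mu^\beta}{\alpha\beta}=C\rho^{n-1}.$$
This completes the proof. ∎

## 5. A one-dimensional lemma

**Lemma 6.** *Let $v,h:(0,L)\to[0,\infty)$ be nonincreasing and right-continuous, and suppose that*
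$$\int_0^tv(s)s^{-\alpha}\,ds\le\int_0^th+t^\beta H_Lh(t)<\infty\qquad(0<t<L).$$
*Then there is a nonincreasing $g\ge0$ with $g\prec h$ and $v(t)\le6H_Lg(t/2)$ for $0<t<L$.*

*Proof.* The functions $V(t)=\int_0^tv(s)s^{-\alpha}ds$ and $\Phi(t)=\int_0^th$ are continuous, nondecreasing and concave, and they vanish at $0$. The same is true of $\min(V,2\Phi)$. Its right derivative $k$ is therefore nonnegative and nonincreasing, and $k\prec2h$.

If $V(t)<2\Phi(t)$, the minimum equals $V$ near $t$. Hence
$$v(t)=t^\alpha k(t)\le2\int_{t/2}^tk(r)r^{-\beta}\,dr\le2H_Lk(t/2).$$
Otherwise $\Phi(t)\le V(t)/2$, and the hypothesis gives
$$t^\beta v(t)\le V(t)\le2t^\beta H_Lh(t).$$
In both cases $v(t)\le2H_L(k+h)(t/2)$. Take $g=(k+h)/3$. ∎

## 6. Proof of Theorem 2

Constants now have the dependence stated in Theorem 2. Let $R=\infty$ in case (a) and $R=K\ell$ in case (b), and set
$$IG(x)=\int_{\Omega\cap B(x,R)}\frac{G(y)}{|x-y|^{n-1}}\,dy .$$

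In case (a) we have $w=0$, and letting $r\to\infty$ in (4) gives $|u|\le C\,IF$. In case (b) we have $w\le C\,SF$ by (7), and $SG\le K^{n-1}IG$ by comparing the kernels. So (4) with $B=B_x$, together with (7), again gives $|u|\le C\,IF$.

Fix $t\in(0,L)$ and put
$$M=\int_0^tF^*+t^\beta H_LF^*(t),$$
which is finite. Split $F=F_0+F_1$, where $F_1=\min(F,F^*(t))$. Then $\|F_0\|_1\le M$. Averaging $IF_0$ over sets of measure $t$ and using (2), we get
$$(IF_0)^*(t)\le Ct^{-\beta}M .$$
By the Hardy–Littlewood inequality,
$$IF_1\le C\int_0^{\omega_nR^n}F_1^*(s)s^{-\beta}ds\le C\int_0^LF_1^*(s)s^{-\beta}ds=C\big(nt^\alpha F^*(t)+H_LF^*(t)\big)\le Ct^{-\beta}M .$$
The second inequality holds in case (a) because $F^*$ vanishes beyond $L$. It holds in case (b) because $R$ is finite and the integrand is nonincreasing.

These two bounds give $t^\beta u^*(t)\le CM$. Moreover, $N_t(w)\le CM$. This is trivial in case (a). In case (b) it follows from $w\le C(SF_0+t^{-\beta}M)$ and the second inequality in (7).

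Lemma 4 now yields
$$\int_0^tu^*(s)s^{-\alpha}\,ds\le C\Big(\int_0^tF^*+t^\beta H_LF^*(t)\Big)\qquad(0<t<L).$$
Apply Lemma 6 with $v=u^*/C$ and $h=F^*$. ∎

## 7. Proof of Theorem 1

Since $|e(u)|\le|\nabla u|$, each embedding for $e(u)$ implies the corresponding one for $\nabla u$, with the same constant. Two implications remain.

### The Hardy inequalities imply the embeddings for $e(u)$

In Part I, first let $u$ belong to the class whose completion is $E_0^1X(\Omega)$, and extend it by zero. Then $u$ and $e(u)$ are integrable on $\mathbb R^n$.

Moreover, $e(u)=0$ a.e. on $\{u=0\}$. Indeed, $u\cdot\xi$ is absolutely continuous on almost every line of direction $\xi$, so its derivative $\xi\cdot e(u)\xi$ vanishes a.e. on its zero set, and finitely many $\xi$ determine a symmetric matrix. Thus Theorem 2(a) applies with $L=|\Omega|$.

In Part II, Theorem 2(b) applies with $L=|\Omega|$. In both parts, (1), (H) and $g\prec F^*$ give
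$$\|u\|_Y\le C\|H_Lg(\cdot/2)\|_Y\le2C\|H_Lg\|_Y\le2Cc\,\|g\|_X\le2Cc\,\|F\|_X .$$
This is the required inequality. In Part I it passes to the completion. A Cauchy sequence converges in $Y$, hence in $L^1_{\rm loc}$, and its symmetric gradients converge in $X$ to the symmetric gradient of the limit.

In Part III, $\mathbb R^n$ satisfies (J) with $\kappa=\ell=1$. Apply Theorem 2(b) with $L=1$, and extend $g$ by zero. The same computation, with the first inequality in (H'), gives $\|\chi_{(0,1)}u^*\|_Y\le Cc\|F\|_X$. The second inequality in (H') gives $\|\chi_{(1,\infty)}u^*\|_Y\le c\|u\|_X$. Adding these proves the embedding.

### The embeddings for $\nabla u$ imply the Hardy inequalities

We use the standard radial test functions (cf. [11, 1]). By the Fatou property, it suffices to consider nonincreasing $h$ that are bounded and have bounded support.

If $|\Omega|<\infty$, choose a ball $B\Subset\Omega$, centred at $0$ after a translation, and put $m=L/|B|$. If $\Omega=\mathbb R^n$, put $m=1$. For the first inequality in (H'), take $L=1$ in what follows. Set $h$ and $H_Lh$ equal to zero beyond $L$, and let
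$$u(x)=H_Lh(m\omega_n|x|^n)\,e_1 .$$
This field is Lipschitz and compactly supported in $\Omega$. For a.e. $s$,
$$u^*(s)=H_Lh(ms),\qquad|\nabla u|^*(s)=n(m\omega_n)^\alpha h(ms)\le n(m\omega_n)^\alpha h(s).$$
By (1), $\|H_Lh\|_Y\le m\|u\|_Y$. So the embedding in Part I implies (H).

In Parts II and III, $u$ is supported in a ball whose diameter $D$ does not depend on $h$. The bound $|u(x)|\le\int_0^D|\nabla u(x+se_1)|\,ds$ gives $u^*\prec D|\nabla u|^*$. Hence $\|u\|_{W^1X}\le(1+D)\|\nabla u\|_X$. This yields (H) in Part II, and the first inequality of (H') in Part III.

For the second inequality of (H'), let $h$ again be defined on $(0,\infty)$. Put
$$v(x)=h(\omega_n|x|^n/2),\qquad u=(\eta*v)\,e_1,$$
where $\eta\ge0$ is a smooth function of integral one supported in $\{|y|\le(2^\alpha-1)\omega_n^{-\alpha}\}$. Then $u^*\prec v^*$ and $|\nabla u|^*\prec\|\nabla\eta\|_1v^*$. By (1), $\|u\|_{W^1X}\le C\|h\|_X$.

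If $\omega_n|x|^n\ge1$ and $y\in\operatorname{supp}\eta$, then $|x-y|^n\le2|x|^n$. So $|u(x)|\ge h(\omega_n|x|^n)$ for such $x$. It follows that $\|\chi_{(1,\infty)}h\|_Y\le\|u\|_Y$, and the embedding $W^1X\to Y$ gives the second inequality of (H'). ∎

Theorem 1 shows that the two families of Sobolev spaces have the same r.i. targets. In particular, they have the same optimal r.i. and optimal Orlicz targets, as found in [4].
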